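\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\fam}{\mathcal X}

\begin{document}

\title{Approximating Minimum-Size Connected $T$-Joins Below $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \emph{unweighted connected $T$-join} problem, also called the graph
$T$-tour problem, we are given a connected graph and an even set $T$ of nodes.
The goal is a connected spanning multi-subgraph with as few edges as possible
whose odd-degree nodes are exactly those of $T$. Seb\H{o} and Vygen gave a
$\frac32$-approximation algorithm in 2012, and $\frac32$ is also the integrality
ratio of the standard LP relaxation. Smaller guarantees have since been obtained
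when $|T|$ is bounded by a constant, but not in general.

We give a deterministic polynomial-time algorithm with approximation guarantee
$\frac{289}{193}<1.498$ for every $T$. It returns the better of two solutions.
The first comes from one maximum-weight $T$-join computation, and it is nearly
optimal when few nodes have degree three or more. The second comes from a greedy
ear decomposition, and it improves on $\frac32$ by an amount proportional to the
number of such nodes.
\end{abstract}

\section{Introduction}

Unweighted graphs have been a testing ground for new algorithms for the
Traveling Salesman Problem (TSP) and the $s,t$~path TSP. For both problems,
guarantees below $\frac32$ were first obtained in this setting. We obtain such a
guarantee for their common generalization.

Let $G=(V,E)$ be a connected undirected graph, and let $T\subseteq V$ be a set
of even size, whose members are called \emph{terminals}. A \emph{$T$-join} is a
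set $J\subseteq E$ such that the nodes of odd degree in $(V,J)$ are exactly the
terminals. A \emph{connected $T$-join} is a multiset $H$ of edges with the same
parity property such that $(V,H)$ is connected. One seeks a connected $T$-join
of minimum cost. The choice $T=\emptyset$ gives the TSP, and $T=\{s,t\}$ gives
the $s,t$~path TSP.

For arbitrary nonnegative costs, Cheriyan, Friggstad and Gao \cite{CFG} extended
the method of An, Kleinberg and Shmoys \cite{AKS} and obtained a guarantee of
$\frac{13}{8}$. Seb\H{o} \cite{Sebo} lowered this to $\frac85$, and Traub
\cite{Traub} to $\frac{11}{7}$. For unit costs, Seb\H{o} and Vygen \cite{SV}
gave a $\frac32$-approximation algorithm for every $T$. Their bound holds
relative to the standard LP relaxation, and in that sense it is best possible.
Indeed, if $G$ is an even cycle on $n$ nodes and $T=V$, then the LP has value at
most $n$, while every connected $T$-join has at least $\frac32n-2$ edges.

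For unit costs and few terminals, more is known. When $T=\emptyset$, the work of
Oveis Gharan, Saberi and Singh \cite{OSS}, M\"omke and Svensson \cite{MS}, and
Mucha \cite{Mucha} led to the guarantee $\frac75$ of \cite{SV}; Gupta, Sohrabi
and Tun\c{c}el \cite{GST} recently obtained $\frac{89}{64}$. When $|T|=2$, Traub
and Vygen \cite{TV} were the first to beat the integrality ratio, with a
guarantee of $1.497$. They remark that the later parts of their proof do not
seem to extend beyond constant $|T|$. The reduction of Traub, Vygen and
Zenklusen \cite{TVZ} transfers guarantees for the TSP to any constant $|T|$ with
an arbitrarily small loss, but the exponent of its running time grows with
$|T|$. As far as we know, $\frac32$ has remained the best guarantee for
unrestricted $T$.

We break this barrier. Theorem~\ref{thm:main} gives a guarantee of
$\frac{289}{193}=\frac32-\frac1{386}$ for unit costs and every $T$. The
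algorithm is combinatorial, and its only subroutines are shortest paths,
weighted $T$-joins and matroid intersection. The result is limited to unit
costs; we obtain no new guarantee for arbitrary costs.

\subsection{New Contributions on Unweighted Connected $T$-Joins}

We first say what is taken from earlier work. Seb\H{o} and Vygen \cite{SV}
build a connected $T$-join by processing the ears of an ear decomposition in
reverse order. They also use matroid intersection to arrange the short ears
into a forest, and they show that every short ear left out of the forest raises
the lower bound. Traub and Vygen \cite{TV} use this forest during the ear
induction to save edges in the long ears. They identify the cases in which this
saving fails, and they use short ears to change parities instead.
Lemmas~\ref{lem:lower} and~\ref{lem:forest} are variants of the first idea, and
Lemma~\ref{lem:fill} is a variant of the enhanced ear induction lemma of
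\cite{TV}. We include proofs of all three.

Ear induction gains nothing when there are only a few, very long ears. For
$|T|=2$, this case is handled in \cite{TV} by combining the removable pairings
of \cite{MS} with a dynamic program along the cuts separating $s$ from $t$.
That dynamic program has no polynomial-time counterpart that we know of for
large $T$.

Our approach is to measure an instance by its number $b$ of \emph{branch
nodes}, the nodes of degree at least three. Section~\ref{sec:few} shows that a
maximum-weight $T$-join yields a good solution when $b$ is small. This is the
step that goes beyond the LP bound. Section~\ref{sec:main} shows that ear
induction gains $\Omega(b)$ edges if the ears are chosen by the following rule:
\emph{always add a shortest ear with at least four new nodes}. The rule has
three consequences. It bounds $b$ linearly in the number of ears and leftover
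nodes. It leaves only components of a very simple shape, so that no separate
treatment of ears with four edges is needed. Finally, it restricts where the
forest can meet the ears on which the saving fails, and this allows a local
repair.

\section{Preliminaries}

From now on all costs are one, $G$ is simple, and $n=|V|$. The size of a
multiset counts multiplicities. The \emph{rank} of a graph is its number of
nodes minus its number of components, and $\rk(F)$ denotes the rank of $(V,F)$.
A node has the \emph{wrong degree} in a multiset of edges if it is a terminal of
even degree or a nonterminal of odd degree. Let $\OPT$ be the minimum size of a
connected $T$-join, and put
\[
 \eta:=\OPT-(n-1)\ge0 .
\]

\begin{fact}\label{fact:complete}
For a $T$-join $J$, let $\gamma(J):=2(n-1)+|J|-2\rk(J)$. Then $J$ can be
extended in polynomial time to a connected $T$-join of size $\gamma(J)$, and
$\OPT=\min_J\gamma(J)$.
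\end{fact}

\begin{proof}
Connect the components of $(V,J)$ by $n-1-\rk(J)$ doubled edges. Conversely, the
edges of odd multiplicity in a connected $T$-join form a $T$-join $J$, and at
least $n-1-\rk(J)$ other edges must be present, each at least twice.
\end{proof}

Suppose that $G$ is the union of two connected graphs with exactly one common
node. Then the problem splits into independent problems on these two graphs,
with uniquely determined terminal sets \cite{SV}. So we may treat the blocks of
$G$ separately. An edge or a cycle has at most two $T$-joins, so
Fact~\ref{fact:complete} solves such a block exactly. Hence we assume that
\emph{$G$ is $2$-connected and is not a cycle}. In particular, the number $b$ of
branch nodes is at least two.

We use the following standard results. A $T$-join of maximum weight can be found
in polynomial time, for arbitrary rational weights
\cite[Chapter~29]{Schrijver}. Given subsets $A_1,\dots,A_m$ of a matroid with
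rank function $r$, the largest number of them that have an independent system of
distinct representatives is
\begin{equation}\label{eq:rado}
 \min_{I\subseteq\{1,\dots,m\}}
 \Bigl(r\bigl(\textstyle\bigcup_{i\in I}A_i\bigr)+m-|I|\Bigr).
\end{equation}
This is the defect form of Rado's theorem. An optimal system can be found in
polynomial time by matroid intersection \cite[Chapter~41]{Schrijver}.

\subsection{A Lower Bound}

Let $\fam$ be a family of nonempty proper subsets of $V$. Call $\fam$
\emph{admissible} if its members are pairwise disjoint, no edge joins two
different members, and each member induces a connected subgraph and contains no
terminal. Form a graph on the nodes outside $\bigcup\fam$ by joining two nodes
whenever both have a neighbour in the same member of $\fam$. Let $\rho(\fam)$ be
the rank of this graph.

\begin{lemma}\label{lem:lower}
Every admissible family satisfies $|\fam|\le\rho(\fam)+\eta$.
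\end{lemma}

\begin{proof}
Let $E'$ be the set of edges with an end in $\bigcup\fam$. The graph $(V,E')$
has as many components as the graph defining $\rho(\fam)$, so
$\rk(E')=\sum_{X\in\fam}|X|+\rho(\fam)$.

Let $R$ be an optimal connected $T$-join, and let $R'$ be its part in $E'$. Fix
$X\in\fam$. Every node of $X$ has positive even degree in $R$, and so the number
of edges of $R$ leaving $X$ is even; it is also positive. Hence at least
$(2|X|+2)/2=|X|+1$ edges of $R$ have an end in $X$. It follows that
$|R'|\ge\sum_{X\in\fam}|X|+|\fam|$. Since $R$ is connected,
$n-1\le\rk(E')+|R|-|R'|$, that is, $|R'|\le\rk(E')+\eta$. The lemma follows.
\end{proof}

\section{An Algorithm for Graphs with Few Branch Nodes}\label{sec:few}

A \emph{thread} is a path whose two ends are branch nodes and whose inner nodes
have degree two in $G$. It may be a single edge. By our assumptions on $G$, the
threads partition $E$. We also regard them as the edges of a multigraph on the
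branch nodes.

\begin{theorem}\label{thm:few}
A connected $T$-join of size at most $\OPT+(b-1)+\eta$ can be found in
polynomial time.
\end{theorem}

\begin{proof}
In each thread that has no inner terminal, give one edge the weight $0$. Give
all other edges of $G$ the weight $1$, and denote these weights by $w$.

Let $J$ be a $T$-join. It contains all or none of the edges of a thread without
inner terminals, and it misses at least one edge of every other thread. Let
$f(J)$ be the number of threads contained in $J$, and let $r(J)$ be their rank
in the multigraph on the branch nodes. An edge of $J$ whose thread is not
contained in $J$ has weight $1$ and lies on no cycle of $J$. Therefore
$|J|=w(J)+f(J)$ and $\rk(J)=w(J)+r(J)$, which gives
\begin{equation}\label{eq:gamma}
 \gamma(J)=2(n-1)-w(J)+f(J)-2r(J).
\end{equation}
Let $J^*$ be a $T$-join of maximum weight. For every $J$ we have
$f(J)-2r(J)\ge-r(J)\ge-(b-1)$. So Fact~\ref{fact:complete} and \eqref{eq:gamma}
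give
\[
 \OPT\ \ge\ 2(n-1)-w(J^*)-(b-1).
\]

Threads consisting of one edge have weight $0$. As long as $J^*$ contains a
cycle of such threads, delete that cycle; this leaves a $T$-join of the same
weight. Afterwards, $J^*$ contains at most $r(J^*)$ threads with one edge. The
sets of inner nodes of the longer threads contained in $J^*$ form an admissible
family. By Lemma~\ref{lem:lower}, there are at most $r(J^*)+\eta$ of them. Thus
$f(J^*)-2r(J^*)\le\eta$, and
\[
 \gamma(J^*)\ \le\ 2(n-1)-w(J^*)+\eta\ \le\ \OPT+(b-1)+\eta .
\]
Now extend $J^*$ as in Fact~\ref{fact:complete}.
\end{proof}

\section{An Improved Approximation for Every $T$}\label{sec:main}

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given a connected graph
$G$ and an even set $T$ of nodes, finds a connected $T$-join of size at most
$\frac{289}{193}\OPT$.
\end{theorem}

The theorem follows from Theorem~\ref{thm:few} and the next result, whose proof
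occupies the rest of the section.

\begin{proposition}\label{prop:ears}
One can compute in polynomial time a connected $T$-join $H$ and a number
$\Delta\ge0$ such that
\[
 |H|\le\tfrac32(n-1)+\tfrac12\eta-\Delta
 \qquad\text{and}\qquad
 b-1\le192\Delta+8\eta .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H'$ be the solution from Theorem~\ref{thm:few}. By the second inequality of
the proposition, $|H'|\le(n-1)+10\eta+192\Delta$. Hence
\[
 192|H|+|H'|\ \le\ 289(n-1)+106\eta\ \le\ 289\,\OPT .
\]
Return the smaller of $H$ and $H'$.
\end{proof}

\subsection{Choosing the Ears}

Let $U$ be a nonempty set of nodes. An \emph{ear on $U$ of order $k$} is a path
$P=v_1\dots v_k$ in $G-U$ together with two distinct edges, one from $v_1$ to
$U$ and one from $v_k$ to $U$. These two edges may end at the same node of $U$.
The ear has $k+1$ edges, and we write $V(P)=\{v_1,\dots,v_k\}$. It is
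\emph{long} if $k\ge4$.

Start with $W_1=\{v_0\}$ for an arbitrary node $v_0$. As long as there is a long
ear on $W_i$, let $P_i$ be one of \emph{minimum order}, and put
$W_{i+1}=W_i\cup V(P_i)$. Such an ear can be found by trying all choices of its
first four nodes and completing each by a shortest path. Let $P_1,\dots,P_q$ be
the ears obtained, let $k_i$ be the order of $P_i$, and let $W=W_{q+1}$.

The proofs of the next two lemmas are given in Section~\ref{sec:structure}.

\begin{lemma}\label{lem:components}
Every component $K$ of $G-W$ is of one of the following types.
\begin{enumerate}[(i)]
\item It has at most three nodes, and they are the nodes of an ear on $W$.
\item It is a \emph{star}: it consists of a centre and at least three pairwise
nonadjacent leaves, and each leaf is adjacent to the centre and to $W$.
\item It is a \emph{bundle}: it consists of two nodes $x,y$, each adjacent to
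$W$, and at least two \emph{middle nodes}, each having exactly the neighbours
$x$ and $y$ in $G$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:branch}
Put $\omega_i=16$ if $k_i=4$, and $\omega_i=14$ if $k_i\ge5$. Then
$b-1\le\sum_{i=1}^q\omega_i+4|V\setminus W|$.
\end{lemma}

\subsection{Filling One Ear}

Let $P$ be an ear on $U$ of order $k$. Shrinking $U$ to one node turns $P$ into
a cycle with $k+1$ nodes. Let $\Gamma$ arise from this cycle by identifying
further nodes, so that $k+1-j$ nodes remain. Loops and parallel edges are kept.
For $D\subseteq V(P)$, a \emph{fill} for $(D,\Gamma)$ is a multiset of edges of
$P$ with two properties:
\begin{itemize}
\item in $G$, the nodes of $V(P)$ at which it has odd degree are exactly those
of $D$;
\item in $\Gamma$, it forms a connected spanning subgraph.
\end{itemize}
When $j=0$, we speak of a \emph{plain fill} for $D$.

Colour the edges of $P$ red and blue, changing colour exactly at the nodes of
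$D$. If $j=1$, then $\Gamma$ is the union of two edge-disjoint cycles. We call
$\Gamma$ \emph{balanced} if $j=1$ and these cycles have the same length $p$. In
that case $k=2p-1$, and either $v_p$ is identified with $U$, or $v_{h+p}$ is
identified with $v_h$ for some $1\le h\le p-1$. We call $(D,\Gamma)$
\emph{exceptional} if $\Gamma$ is balanced, one cycle is entirely red, and the
other is entirely blue.

\begin{lemma}\label{lem:fill}
The following can be found in polynomial time.
\begin{enumerate}[(i)]
\item A fill for $(D,\Gamma)$ of size at most $\frac{3k+1}2-j$.
\item A plain fill of size $k+1$ if $D=\emptyset$, and of size at most
$\frac{3k-1}2$ if $D\ne\emptyset$. For $k\ge3$, the size is thus at most
$\frac{3k-1}2$ in both cases.
\item If $j=1$, $k\ge4$, and $(D,\Gamma)$ is not exceptional: a fill for
$(D,\Gamma)$ of size at most $\frac{3k}2-1$.
\item If $k\ge4$ and $(D,\Gamma)$ is exceptional: a plain fill for
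$D\triangle\{v\}$ of size at most $\frac{3k-3}2$. Here $v=v_p$ or $v=v_{h+p}$,
according to the two cases above.
\end{enumerate}
\end{lemma}

\begin{proof}
There are two basic fills: take the red edges once and the blue edges twice, or
vice versa. Their sizes sum to $3(k+1)$. We may omit both copies of a doubled
edge as long as connectivity in $\Gamma$ is preserved.

(i) Fix a spanning tree of $\Gamma$. Each of the $j+1$ edges outside it can be
omitted from the basic fill in which it is doubled. The two sizes then sum to
$3(k+1)-2(j+1)$.

(ii) If $D=\emptyset$, take every edge once. Otherwise both colours occur, and
one doubled edge can be omitted from each basic fill. The sizes then sum to
$3k-1$.

(iii) From each basic fill we may omit one doubled edge in each of the two
cycles, if it has one there. If some cycle contains both colours, this gives at
least three omissions, and the sizes sum to at most $3k-3$. If all edges have
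the same colour, there is a fill of size $k+1\le\frac{3k}2-1$. Otherwise each
cycle has its own colour, and the shorter one has length $p'\le k/2$. Double
that cycle and omit one of its edges. The size is
$k+1+p'-2\le\frac{3k}2-1$.

(iv) We have $k=2p-1$ with $p\ge3$, and $\frac{3k-3}2=3p-3$. In the first case
$D=\{v_p\}$, so $D\triangle\{v\}$ is empty and has a plain fill of size
$2p\le3p-3$. In the second case $D=\{v_h,v_{h+p}\}$, so
$D\triangle\{v\}=\{v_h\}$. Double the first $h$ edges and omit one of them. The
size is $2p+h-2\le3p-3$.
\end{proof}

\subsection{Constructing the Forest}

The following sets are called \emph{clean}:
\begin{itemize}
\item the components of $G-W$ with at most two nodes and no terminal;
\item the sets $\{z\}$, where $z$ is a nonterminal that is a leaf of a star or a
middle node of a bundle.
\end{itemize}
They form an admissible family. A \emph{link} of a clean set $X$ is a pair
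$\{u,u'\}$ of distinct nodes joined in $G$ by a path whose set of inner nodes is
exactly $X$. We associate one such path with the link. The link is \emph{single}
if $|X|=1$, and \emph{double} if $|X|=2$.

\begin{lemma}\label{lem:forest}
In polynomial time we can choose at most one link for each clean set, so that
the chosen links form a forest $F$ and at most $\eta$ clean sets receive no
link.
\end{lemma}

\begin{proof}
The links of $X$ form a connected graph on the set of outside neighbours of $X$.
This is clear if $|X|=1$. If $X=\{z,z'\}$, then both $z$ and $z'$ have outside
neighbours, and each outside neighbour of $z$ is equal or linked to each outside
neighbour of $z'$. Hence, for any family $\fam$ of clean sets, the links of its
members have rank $\rho(\fam)$ in the graphic matroid. By Lemma~\ref{lem:lower},
this rank is at least $|\fam|-\eta$. Now apply \eqref{eq:rado}.
\end{proof}

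Next we select a \emph{core} of three nodes in every component $K$ of $G-W$ that
has at least three nodes, and we adjust $F$ as follows.
\begin{itemize}
\item If $K$ has three nodes, its core is $K$.
\item If $K$ is a bundle, at most one of its middle nodes has a link in $F$,
since the only possible link is $\{x,y\}$. The core consists of $x$, $y$ and
this middle node, or any middle node if none has a link. Delete the link from
$F$.
\item If $K$ is a star whose leaves are all terminals, its core consists of the
centre and any two leaves.
\item Suppose that $K$ is a star with centre $m$ and with a nonterminal leaf. If
no link of $F$ contains $m$, take a nonterminal leaf, discard its link if it has
one, and give it a link from $m$ to $W$. Then $F$ is still a forest. So we may
choose a leaf $a$ whose link in $F$ contains $m$. Let $a'$ be any other leaf,
and delete its link from $F$ if it has one. The core is $\{a,m,a'\}$, and we
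call it a \emph{linked core}.
\end{itemize}
Every core that is not linked is the node set of an ear on $W$ of order three.

The remaining nodes of $G-W$ are divided into \emph{pieces}. Each component with
at most two nodes is a piece, and each non-core node of a larger component is a
piece by itself. Every piece is the node set of an ear on the union of $W$ and
the cores. A piece either contains a terminal, or is clean and has a link in
$F$, or is clean and has no link. We call these \emph{terminal}, \emph{linked}
and \emph{unlinked} pieces. There are at most $\eta$ unlinked pieces.

We now regard $F$ as a forest on $W$ together with the centres of the linked
cores. Order these nodes as follows: first $v_0$, then the nodes of
$P_1,\dots,P_q$ along each ear in turn, and finally the centres. Root each
component of $F$ at its earliest node. No centre is a root, because the link of
its leaf $a$ joins it to $W$. A node of $W$ that is not a root is an
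\emph{entry}. Let $j_i$ be the number of entries in $V(P_i)$. The number of
links of $F$ equals the number of its non-root nodes, and each linked core
accounts for one link and one non-root node. Therefore
\begin{equation}\label{eq:entries}
 \sum_{i=1}^q j_i=\text{the number of linked pieces}.
\end{equation}

The root of an entry of $P_i$ lies in $W_i$ or in $V(P_i)$. Let $\Gamma_i$ be
obtained from $P_i$ by shrinking $W_i$ and identifying each entry of $P_i$ with
its root. It has $k_i+1-j_i$ nodes. We call $P_i$ \emph{balanced} if $\Gamma_i$
is balanced. The unique entry of a balanced ear is called \emph{critical}; it is
the node $v$ of Lemma~\ref{lem:fill}(iv).

\begin{lemma}\label{lem:critical}
Suppose that a single link of $F$ joins a critical node $v\in V(P_i)$ to a node
$u$. Then $u$ comes after all nodes of $P_i$. Moreover, $u$ is either a centre
or an entry of an ear that is not balanced.
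\end{lemma}

\begin{proof}
Let $z\notin W$ be the inner node of the link. Write $P_i=v_1\dots v_k$, where
$k=2p-1$ and $p\ge3$.

If $u\in W_i$, then the root of $v$ lies in $W_i$, so $v=v_p$. In this case
$v_1\dots v_pz$ is an ear on $W_i$. If $u\in V(P_i)$, then $u$ is the root of
$v$, because $P_i$ has only one entry. So $u=v_h$ and $v=v_{h+p}$ for some $h$,
and $v_1\dots v_hzv_{h+p}\dots v_k$ is an ear on $W_i$. In both cases the new
ear has order $p+1$, and $4\le p+1<k$. This contradicts the choice of $P_i$ and
proves the first claim.

Since $v$ precedes $u$, the node $u$ is not a root. If $u$ were critical, the
first claim applied to $u$ would show that $v$ comes after $u$. So $u$ is not
critical.
\end{proof}

\subsection{The Algorithm}

For a node $u$ of $F$, let $L(u)$ be the set of critical nodes that have degree
one in $F$ and are joined to $u$ by a single link. The members of $L(u)$ lie in
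distinct ears, all of which precede $u$. Let $v\in L(u)$, and let $vzu$ be the
path of its link. To \emph{switch off} $v$ means to replace this path by two
copies of the edge $zu$. This keeps the number of edges and the degree of $z$,
and it changes the parities of $v$ and $u$.

We build $H$ from the empty multiset in three steps. Whenever we add a fill of
an ear, $D$ is the set of nodes of that ear that currently have the wrong
degree, and we use the best applicable bound of Lemma~\ref{lem:fill}.

\begin{enumerate}
\item Add the path of every link of $F$. Add a plain fill of every terminal
piece and every unlinked piece.

\item Add a plain fill of every core that is not linked. For a linked core
$\{a,m,a'\}$, add the edge $a'm$ once if $m$ has the wrong degree. Then choose
an edge from $a'$ to $W$, and add the fewest copies of it that make the degree
of $a'$ positive and of the right parity.

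\item For $i=q,q-1,\dots,1$, process $P_i$ as follows. If $P_i$ contains a
member $v$ of some set $L(u)$, first decide whether to switch off $v$:
 \begin{enumerate}[(a)]
 \item if $v$ is not the earliest member of $L(u)$, switch it off exactly when
 $(D,\Gamma_i)$ is exceptional;
 \item if $v$ is the earliest member of $L(u)$, switch it off exactly when an
 odd number of other members of $L(u)$ have been switched off.
 \end{enumerate}
If $v$ has been switched off, add a plain fill of $P_i$ for the updated set $D$.
In all other cases add a fill for $(D,\Gamma_i)$.
\end{enumerate}

\begin{lemma}\label{lem:feasible}
The resulting multiset $H$ is a connected $T$-join.
\end{lemma}

\begin{proof}
Every node other than $v_0$ has the right parity just after its piece, core or
ear has been processed. Its parity can change later only if it is a node $u$ and
a member of $L(u)$ is switched off. All such switches take place after $u$ has
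been processed. The earliest member of $L(u)$ is processed last, so rule~(b)
makes their total number even. Thus all nodes other than $v_0$ end with the
right parity, and so does $v_0$ because $|T|$ is even.

The nodes switched off are non-root leaves of $F$. So every other node of $F$ is
joined to its root by link paths that remain in $H$. Suppose inductively that
$W_i$ lies in one component of $(V,H)$. If no node of $P_i$ is switched off,
then its fill is connected in $\Gamma_i$, and nodes identified in $\Gamma_i$ are
connected in $H$. If a node of $P_i$ is switched off, its fill is plain. In both
cases $W_{i+1}$ lies in one component. Hence $W$ lies in one component. The
centres of linked cores are connected to their roots, and every other node of a
core or a piece is attached by construction.
\end{proof}

\subsection{Analysis of the Algorithm}

Define the \emph{gain} of $P_i$ by
\[
 g_i:=\tfrac32k_i-\tfrac12j_i-(\text{size of the fill added for }P_i).
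\]
Call a balanced ear \emph{active} if rule~(a) applies to its entry, and
\emph{idle} otherwise. Lemma~\ref{lem:fill} gives the following bounds.
\begin{center}
\begin{tabular}{lll}
type of $P_i$ & bound & part of Lemma~\ref{lem:fill}\\ \hline
$j_i=0$ & $g_i\ge\frac12$ & (ii)\\[2pt]
$j_i=1$, not balanced & $g_i\ge\frac12$ & (iii)\\[2pt]
$j_i\ge2$ & $g_i\ge\frac12(j_i-1)$ & (i)\\[2pt]
balanced and active & $g_i\ge\frac12$ & (iii) or (iv)\\[2pt]
balanced and idle & $g_i\ge0$ & (i) or (ii)
\end{tabular}
\end{center}

Let $c$ be the number of cores and $t$ the number of terminal pieces. Let
$\ell_1$ and $\ell_2$ be the numbers of linked pieces with one and two nodes,
respectively. Put
\[
 \Delta:=\sum_{i=1}^qg_i+\tfrac12(c+t+\ell_2).
\]
We need to know that there are not too many idle ears.

\begin{lemma}\label{lem:idle}
The number of idle ears is at most $2\ell_2+2c+2\sum j_i$, where the sum ranges
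over the ears that are not balanced.
\end{lemma}

\begin{proof}
Let $v$ be the entry of an idle ear. If $v$ is an end of a double link, charge
the ear to that link. There are $\ell_2$ double links, and each is charged at
most twice.

Otherwise all links at $v$ are single. If $v$ has a child in $F$, charge the ear
to one such child. If not, then $v\in L(u)$ for its parent $u$, and $v$ is the
earliest member of $L(u)$ because the ear is idle. In this case charge the ear
to $u$. A node $u$ is charged at most once by its parent and at most once by a
member of $L(u)$. By Lemma~\ref{lem:critical}, every charged node is the centre
of a linked core or an entry of an ear that is not balanced.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ears}]
All steps run in polynomial time, and $H$ is feasible by
Lemma~\ref{lem:feasible}.

We first bound $|H|$. The ears, cores and pieces partition $V\setminus\{v_0\}$.
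For each part $X$, we compare the number of edges spent on $X$ with
$\frac32|X|$.
\begin{itemize}
\item The ear $P_i$ exceeds this amount by $-\frac12j_i-g_i$.
\item A core uses at most four edges, so its excess is at most $-\frac12$. For a
linked core, two of these edges are at $a$ and at most two are at $a'$.
\item A terminal piece has excess at most $-\frac12$, and an unlinked piece has
excess at most $\frac12$, by Lemma~\ref{lem:fill}(ii).
\item A linked piece has excess $\frac12$ if it has one node, and $0$ if it has
two.
\end{itemize}
By \eqref{eq:entries}, $\sum_ij_i=\ell_1+\ell_2$. There are at most $\eta$
unlinked pieces. Summing the excesses gives
\[
 |H|\le\tfrac32(n-1)+\tfrac12\eta-\Delta .
\]

Next we bound $b$. We have
$|V\setminus W|\le3c+\ell_1+2\ell_2+2t+2\eta$ and $\ell_1\le\sum_ij_i$. So
Lemma~\ref{lem:branch} gives
\[
 b-1\le\sum_{i=1}^q(\omega_i+4j_i)+12c+8\ell_2+8t+8\eta .
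\]
A balanced ear has $k_i\ge5$ and $j_i=1$, so it contributes $18$ to the sum.
Applying Lemma~\ref{lem:idle} to the idle ears, we obtain
\[
 b-1\le\sum_{P_i\text{ not balanced}}(16+40j_i)
   +\sum_{P_i\text{ active}}18+48c+44\ell_2+8t+8\eta .
\]
By the table, each term of the two sums is at most $192g_i$. Indeed,
$16+40j\le96$ for $j\le1$, and $16+40j\le96(j-1)$ for $j\ge2$. Idle ears have
nonnegative gain, and the coefficients of $c$, $\ell_2$ and $t$ are less than
$96$. Hence $b-1\le192\Delta+8\eta$.
\end{proof}

\subsection{The Structure of the Ears}\label{sec:structure}

It remains to prove Lemmas~\ref{lem:components} and~\ref{lem:branch}.

\begin{proof}[Proof of Lemma~\ref{lem:components}]
A component with one node is of type~(i), since every node has degree at least
two. Let $K$ have at least two nodes. Let $G_K$ be the simple graph obtained
from $G[K\cup W]$ by shrinking $W$ to a node $o$. The graph $G_K-o$ is
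connected. For $v\in K$, the graph $G_K-v$ is connected because $G-v$ is. So
$G_K$ is $2$-connected. If $K$ has two nodes, then $G_K$ is a triangle and $K$
is of type~(i).

Assume that $K$ has at least three nodes, and let $C$ be a longest cycle of
$G_K$ through $o$. There is no long ear on $W$, so $C$ has at most four nodes.
If $C$ were a triangle, a node outside $C$ would lie on a path between two nodes
of $C$ with no inner node on $C$, and this path would lengthen $C$. So
$C=oxmyo$ for some nodes $x,m,y$. If $K$ has three nodes, it is of type~(i).

Otherwise, consider a path between two distinct nodes of $C$ whose inner nodes
lie outside $C$, and suppose that it has at least one inner node. By the
maximality of $C$, its ends are opposite on $C$ and it has exactly one inner
node. In a $2$-connected graph, every edge with both ends outside $C$ lies on
such a path. So there is no such edge. Consequently, every node outside $C$ has
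neighbourhood $\{o,m\}$ or $\{x,y\}$.

A node $z$ of the first kind and a node $z'$ of the second kind would give the
longer cycle $ozmxz'yo$. So only one kind occurs. If there is a node $z$ of the
first kind, then $x$ and $y$ are not adjacent, since otherwise $ozmxyo$ would be
a longer cycle. In this case $K$ is a star with centre $m$. If there is a node
$z'$ of the second kind, then $m$ and $o$ are not adjacent, since otherwise
$omxz'yo$ would be a longer cycle. In this case $K$ is a bundle.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:branch}]
Fix $P_i=v_1\dots v_k$. By the choice of $P_i$, no ear on $W_i$ has order at
least $4$ and less than $k$.

Suppose that $v_h$ has a neighbour in $W_i$, where $1<h<k$. Then $v_1\dots v_h$
and $v_h\dots v_k$ are shorter ears on $W_i$, so $h\le3$ and $k-h+1\le3$. Thus
the number of nodes of $P_i$ with a neighbour in $W_i$ is at most four if $k=4$,
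at most three if $k=5$, and two if $k\ge6$.

Call $v_h$ \emph{deep} if $k\ge6$ and $3\le h\le k-2$. Let $v_h$ be a deep
branch node, and let $y$ be a neighbour of it other than $v_{h-1}$ and
$v_{h+1}$. We have just seen that $y\notin W_i$. Also $y\notin V(P_i)$, since
otherwise the chord $v_hy$ would give a shorter ear that still has at least four
nodes. Finally, $y$ has no neighbour in $W_i$, since otherwise $v_1\dots v_hy$
would be an ear of order $h+1$, and $4\le h+1<k$. Charge $v_h$ to $y$.

A node $y$ is charged only from the first ear that contains a neighbour of $y$.
Suppose that $y$ is charged by deep nodes $v_h$ and $v_{h'}$ of that ear with
$h'\ge h+3$. Then $v_1\dots v_hyv_{h'}\dots v_k$ is a shorter long ear, which is
impossible. So $y$ is charged at most three times. Moreover, either $y\notin W$,
or $y$ lies in a later ear $P_l$ and has a neighbour in $W_l$.

Now count the branch nodes other than $v_0$. A node outside $W$ accounts for
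itself and at most three deep nodes. An ear $P_l$ accounts for its nodes that
are not deep, and for at most three deep nodes for each of its nodes with a
neighbour in $W_l$. This is at most $4+12=16$ if $k_l=4$, at most $5+9=14$ if
$k_l=5$, and at most $4+6=10$ if $k_l\ge6$.
\end{proof}

\section{Conclusions}

We have shown that the unweighted connected $T$-join problem can be approximated
within $\frac{289}{193}$ for every $T$. This is below the integrality ratio of
the standard LP relaxation.

We do not expect the constant to be tight. Most of the factor $192$ comes from
the idle ears, and from allowing three charges per node in
Lemma~\ref{lem:branch}. It would be interesting to know whether the guarantees
available for $T=\emptyset$ can be matched for all $T$. Our arguments rely on
unit costs throughout, and they do not decide whether a guarantee of $\frac32$
is achievable for arbitrary costs.

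\end{document}
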